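\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\avg}{\operatorname*{avg}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Preperiodic portraits for rational maps over function fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

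\begin{document}

\begin{abstract}
Let $K$ be a function field of characteristic $p>0$, let $f\in K(z)$ have degree $d\ge2$, and let $\alpha\in\PP^1(K)$ have positive canonical height. We determine, with finitely many exceptions, the pairs $(M,N)$ such that $\alpha$ has preperiod $M$ and period $N$ modulo some place of $K$. This proves the corrected Ingram--Silverman conjecture over every global function field, and it settles the case left open by Ghioca, Nguyen, and Tucker. Unless $f$ is a power map or a supersingular additive polynomial, the exceptions lie in a finite set that depends only on $d$ and the genus of $K$, and not on $f$, $\alpha$, or $p$. Inseparable and wildly ramified maps are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field, and let $f\in F(z)$ have degree $d\ge2$. We write $f^n$ for the $n$th iterate of $f$. A point of $\PP^1(F)$ with finite forward orbit is \textbf{preperiodic}, and any other point is \textbf{wandering}. The \textbf{portrait} of a preperiodic point is the pair $(M,N)$, where $M\ge0$ is the number of steps that its orbit takes to reach a cycle and $N\ge1$ is the length of that cycle.

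A non-archimedean place $v$ of $F$ is \textbf{good} for $f$ if, in some coordinate over $F$, the map is given by two $v$-integral forms with unit resultant. Otherwise $v$ is \textbf{bad}. At a good place this coordinate is unique up to an integral change, so there is a well-defined reduced dynamical system. We say that $\alpha\in\PP^1(F)$ \textbf{realizes} $(M,N)$ if its reduction at some good place has portrait $(M,N)$.

\begin{ques}\label{ques:main}
Which portraits does a given wandering point realize?
\end{ques}

Two conditions are necessary for $\alpha$ to realize $(M,N)$:
\begin{itemize}
\item[(A)] some point of $\PP^1(\overline F)$ has portrait $(M,N)$ for $f$;
\item[(B)] either $M=0$, or $f$ is not totally ramified at $f^{M-1}(\alpha)$.
\end{itemize}
Indeed, every solution of $f^{M+N}(z)=f^M(z)$ over the residue field lifts to a solution over $\overline F$, and total ramification persists under reduction. We call $(M,N)$ \textbf{admissible} for $\alpha$ if (A) and (B) hold.

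For power maps over $\mathbb Q$, Question~\ref{ques:main} goes back to Bang and Zsigmondy \cite{Zs}. Ingram and Silverman \cite{IS} conjectured that a wandering point over a number field realizes all but finitely many portraits. Faber and Granville \cite{FG} and Ghioca, Nguyen, and Tucker \cite{GNT} found the obstructions above, and the corrected conjecture says that all but finitely many admissible portraits are realized. Over number fields, the general results assume the $abc$-conjecture \cite{GNT2}. Over function fields of characteristic zero, the conjecture is proved in \cite[Thm.~1.3]{GNT}, with an exceptional set that depends on $f$. Doyle \cite{Do} then listed every exception for $z^d+t$ over a rational function field.

Ghioca, Nguyen, and Tucker ask in \cite[\S1]{GNT} what happens in characteristic $p$, where the $abc$-theorem says nothing about $p$th powers. The earlier results known to us in that setting concern Drinfeld modules \cite{GT,Hs}, and primitive divisors of $f^n(\alpha)-\beta$ for a polynomial $f$ and a fixed target $\beta$ \cite{CHT}. In this article we treat all rational maps in characteristic $p$, and we also remove the dependence of the exceptional set on the map.

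For an additive polynomial $f$ and $b=\sum b_iT^i\in\FF_p[T]$, put $b(f)=\sum b_if^i$. We call $f$ \textbf{supersingular} if $b(f)$ is a monomial for some nonconstant $b$. A rational map is \textbf{exceptional} if it is conjugate, over an algebraic closure, to $z^{\pm d}$ or to a supersingular additive polynomial. Exceptional maps are isotrivial: if we scale so that $b(f)=z^{p^n}$, then $f$ commutes with $z^{p^n}$ and has coefficients in $\FF_{p^n}$. Let $\hhat_f$ denote the canonical height.

\begin{thm}\label{thm:main}
For all $d\ge2$ and $g\ge0$ there is a finite set $\calZ(d,g)$ of portraits with the following property. Let $K$ be a function field of genus $g$ over an algebraically closed field of any positive characteristic. Let $f\in K(z)$ be a non-exceptional map of degree $d$, and let $\alpha\in\PP^1(K)$ satisfy $\hhat_f(\alpha)>0$. Then $\alpha$ realizes a portrait $(M,N)\notin\calZ(d,g)$ if and only if $(M,N)$ is admissible.
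\end{thm}

If $f$ is not isotrivial, then every wandering point has positive canonical height \cite{Ba09}, so the theorem applies to all of them. The exceptional maps are easy to handle directly, and we obtain the conjecture in full.

\begin{cor}\label{cor:IS}
Let $K$ be a global function field, let $f\in K(z)$ have degree at least $2$, let $\alpha\in\PP^1(K)$ be wandering, and let $S$ be a finite set of places. Then all but finitely many admissible portraits are realized by $\alpha$ at places outside $S$.
\end{cor}

The proof also controls condition (A). Over $\mathbb C$, a theorem of I.~N.~Baker \cite{Ba64} provides cycles of every length $N\ge4$. In characteristic $p$, Pezda \cite{Pe94,Pe98} studied this problem for polynomials and for certain rational maps.

\begin{cor}\label{cor:baker}
For each $d\ge2$ there is an integer $N_0(d)$ such that every non-exceptional rational map of degree $d$, over any algebraically closed field of positive characteristic, has a cycle of each length $N\ge N_0(d)$.
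\end{cor}

\begin{rem}
Both kinds of exceptional maps interfere with Corollary~\ref{cor:baker}. The map $f(z)=z+z^p$ has no cycle of length $p^e$ for $e\ge1$, because $f^{p^e}(z)-z$ is a monomial. The map $z^2$ has no cycle of length $N$ when $p=2^N-1$ is a Mersenne prime.
\end{rem}

For the uniformity in Theorem~\ref{thm:main} we need to know that $\hhat_f(\alpha)$ dominates the complexity of $f$. Theorem~\ref{thm:lang} provides this, in the form predicted by Silverman's dynamical Lang conjecture \cite[Conj.~4.98]{Si}. For polynomials in characteristic zero, Looper \cite{Lo} derived such a bound from a higher-dimensional $abc$-conjecture. For related uniformity theorems over function fields, see \cite{DP,JX,LY}. We do not compute $\calZ(d,g)$, and we prove nothing over number fields.

The article is arranged as follows. After the preliminaries of \S\ref{sec:prelim}, we show in \S\ref{sec:local} that well-distributed rational points form deep clusters at a bad place, and that such clusters make an interpolation determinant small. In \S\ref{sec:lang} we use this determinant to prove the height bound. The use of equidistribution at the bad places together with $abc$ follows Looper \cite{Lo} and Hindry--Silverman \cite{HS}. The determinant is in the spirit of Bombieri--Pila \cite{BP}, and the link between Riccati equations and $p$th powers is familiar from work of Osgood and Voloch \cite{Vo}.

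In \S\ref{sec:backward} we apply the $abc$-theorem to an iterate of $\alpha$ and three points of a backward orbit, as in \cite{GNT,Do}. Cross-ratios of backward orbits were also used in \cite{CHT}. Our key step is that $f$ can be recovered from a single level of a backward orbit, which bounds the inseparability of these cross-ratios. Additive polynomials resist this step and need their own count. Theorem~\ref{thm:main} follows from Propositions~\ref{prop:large} and~\ref{prop:bounded} in \S\ref{sec:realize}, where we also prove the corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Valuations and heights}
From now on, $k$ is algebraically closed of characteristic $p>0$, $K$ is a function field of genus $g$ over $k$, and $f\in K(z)$ has degree $d\ge2$. The letters $q,q',q''$ denote powers of $p$, possibly equal to $1$. The fields $K^q$ and $K^{1/q}$ have genus $g$, and their places correspond bijectively to those of $K$. We have $[K:K^q]=q$ and $\bigcap_qK^q=k$, and every field between $K^q$ and $K$ has the form $K^{q'}$.

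We normalize each place by $v(K^\times)=\mathbb Z$ and put $|\cdot|=e^{-v(\cdot)}$. The completion is $K_v=k((\pi))$, with valuation ring $\calO_v$. The height $h$ on $\Kbar$ is normalized so that $h(z)$ is the degree of the function $z$ when $z\in K$. For a finite extension $L/K$ we put $h_L=[L:K]h$. We write $\hhat=\hhat_f$.

A lift of $f$ is a pair $F=(F_0,F_1)$ of forms of degree $d$. It is \textbf{normalized} at $v$ if its largest coefficient is a unit. Let $\lambda_v$ be the least value of $v(\Res F)$, over normalized lifts in all coordinates over $K_v$. Thus $v$ is bad exactly when $\lambda_v\ge1$. Put
\[
H=\sum_v\lambda_v,\qquad s=\#\{v:\lambda_v\ge1\}\le H.
\]

\begin{lem}\label{lem:interp}
Let $y_0,\dots,y_{2d+1}\in K$ be distinct, with $f(y_i)=y_{i+1}$ for $i\le 2d$. Then $f$ is defined over every subfield containing the $y_i$, and $H\le c_1\max_ih(y_i)$, where $c_1=2d(2d+1)(d+1)$.
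\end{lem}

\begin{proof}
The $2d+1$ linear equations $F_0(y_i,1)=y_{i+1}F_1(y_i,1)$ determine $F$ up to a scalar, since two solutions have a cross product of degree $2d$ with $2d+1$ zeros. By Cramer's rule, the coefficient vector has height at most $(2d+1)(d+1)\max h(y_i)$. By the product formula, the valuations of the normalized resultants add up to $2d$ times this height.
\end{proof}

\subsection{Green functions for $f$}
Fix a place $v$. We work on the Berkovich line over a completed algebraic closure $\mathbb C_v$ of $K_v$, with its path length $\ell$. A \textbf{vertex} is an image of the Gauss point under $\PGL_2(K_v)$, and two vertices at distance $1$ are joined by an \textbf{edge}. Choosing a vertex $o$ amounts to choosing a coordinate over $K_v$ up to $\PGL_2(\calO_v)$. Write $\lambda(o)=v(\Res F)$ for a normalized lift $F$ in that coordinate. Conjugation by $z\mapsto\pi z$ shows that $\lambda$ changes by at most $d^2+d$ along an edge.

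Let $D_\zeta$ be the set of points whose path from $o$ passes through $\zeta$. Let $\langle x,y\rangle$ be the length of the common part of the paths from $o$ to $x$ and to $y$. On $\PP^1(\mathbb C_v)$ this is minus the logarithm of the chordal distance. The function $\psi_0=\log\|F(\cdot)\|-d\log\|\cdot\|$ is continuous on the Berkovich line, takes values in $[-\lambda(o),0]$, and vanishes at $o$. Put
\[
\psi=\sum_{n\ge0}\frac{\psi_0\circ f^n}{d^{n+1}},\qquad
G(x,y)=G_v(x,y)=\langle x,y\rangle+\psi(x)+\psi(y)+\frac{\lambda(o)}{d(d-1)}.
\]
Then $-\lambda(o)\le\psi\le0$ and
\begin{equation}\label{eq:compare}
-2\lambda(o)\le G(x,y)-\langle x,y\rangle\le\lambda(o).
\end{equation}
For signed measures of total mass zero, put $(\rho,\rho')=\int\rho(D_\zeta)\rho'(D_\zeta)\,d\ell(\zeta)$ and $\|\rho\|^2=(\rho,\rho)$. We use the following facts, which hold in every characteristic \cite[\S\S10.1--10.2]{BR}.
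\begin{itemize}
\item[(G1)] $G_v$ does not depend on $o$, and $\sum_vG_v(x,y)=\hhat(x)+\hhat(y)$ for distinct $x,y\in\PP^1(K)$. The same holds over finite extensions of $K$, with the usual weights.
\item[(G2)] There is a probability measure $\mu$ with $f^*\mu=d\mu$ such that
\[
\psi(x)=\psi(o)-\int\langle x,z\rangle\,d\mu(z),\qquad G(x,y)=(\delta_x-\mu,\delta_y-\mu).
\]
\item[(G3)] $G(x,f(y))=\sum_{f(x')=x}G(x',y)$, with preimages counted with multiplicity.
\end{itemize}
By (G2) and (G3), every vertex $\xi$ satisfies
\begin{equation}\label{eq:pullback}
\|d^{-1}f^*\delta_\xi-\mu\|^2=d^{-1}G(\xi,\xi).
\end{equation}

\subsection{Cross-ratios and fields of definition}
Two points of $\PP^1(\Kbar)$ \textbf{meet} at a good place $v$ if they have the same reduction at some place above $v$. We write $[x;y_1,y_2,y_3]$ for the value at $x$ of the coordinate that sends $y_1,y_2,y_3$ to $0,1,\infty$. If no two of the four points meet at a good place $v$, then this cross-ratio $z$ and $1-z$ are units above $v$.

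\begin{lem}\label{lem:heights}
Let $x,y,y_1,y_2,y_3\in\PP^1(\Kbar)$.
\begin{enumerate}
\item If $x\ne y$, then $x$ and $y$ meet at no more than $[K(x,y):K](\hhat(x)+\hhat(y)+2H)$ good places.
\item If $x,y_1,y_2,y_3$ are distinct, then $h([x;y_1,y_2,y_3])=\hhat(x)+O\big(H+\sum_i\hhat(y_i)\big)$, with an absolute implied constant.
\end{enumerate}
\end{lem}

\begin{proof}
At each place choose $o$ with $\lambda(o)=\lambda_v$. By (G1) and \eqref{eq:compare}, the weighted sum of the nonnegative numbers $\langle x,y\rangle$ is within $2H$ of $\hhat(x)+\hhat(y)$. This gives (a). The cross-ratio $z$ in (b) has valuation $\langle x,y_1\rangle-\langle x,y_3\rangle+\langle y_2,y_3\rangle-\langle y_2,y_1\rangle$, and $\min\{\langle x,y_1\rangle,\langle x,y_3\rangle\}\le\langle y_1,y_3\rangle$. So $\max\{v(z),0\}$ is within $\sum_{i<j}\langle y_i,y_j\rangle$ of $\langle x,y_1\rangle$. Now sum over all places.
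\end{proof}

Let $\alpha\in\PP^1(K)$ have $\hhat(\alpha)>0$, and put $x_n=f^n(\alpha)$. In the coordinate that sends $x_j,x_{j+1},x_{j+2}$ to $0,1,\infty$, let $K_j$ be the smallest field of the form $K^q$ that contains $x_{j+3},\dots,x_{j+2d+4}$. This field exists, since otherwise $f$ and $x_j$ would be defined over $k$ by Lemma~\ref{lem:interp}, and $\hhat(\alpha)$ would vanish. The same lemma gives $f\in K_j(z)$. Hence $K_j$ contains every cross-ratio of the points $x_n$ with $n\ge j$, and $K_{j+1}\subseteq K_j$. By minimality, some cross-ratio of four of the points $x_j,\dots,x_{j+2d+4}$ lies outside $K_j^p$.

A purely inseparable map has $d+1$ distinct fixed points. Sending three of them to $0,1,\infty$ turns it into $z^d$, so it is exceptional. Any other map is totally ramified at no more than two points, by the Riemann--Hurwitz formula for its separable part.

\begin{lem}\label{lem:fields}
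\leavevmode
\begin{enumerate}
\item If $f$ is not purely inseparable, then $[K_0:K_n]\le4(d-1)^n$.
\item Let $L/K$ be finite. If $f$ and $x_n$ are defined over $L^q$ in some coordinate over $L$, then $q\le[L:K_n]$.
\end{enumerate}
\end{lem}

\begin{proof}
The extension $K_j/K_{j+1}$ is purely inseparable, and it is generated by the root $x_j$ of $f(z)=x_{j+1}$. Its degree is therefore at most the multiplicity of that root. This multiplicity is at most $d-1$ for all but two values of $j$, which gives (a). In (b), some cross-ratio $z\in K_n\setminus K_n^p$ lies in $L^q$, and $z^{1/q}\in L$ has degree $q$ over $K_n$.
\end{proof}

\subsection{The $abc$-theorem for function fields}
We use the Mason--Stothers theorem \cite{Ma} in the following form.

\begin{thm}\label{thm:abc}
Let $L/K$ be finite of genus $g_L$, and let $z\in L\setminus L^p$. If $z$ and $1-z$ are units outside a set $S$ of places of $L$, then $h_L(z)\le2g_L-2+\#S$.
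\end{thm}

We also need Castelnuovo's inequality \cite[Thm.~3.11.3]{St}, which shows that $L=K(\eta)$ satisfies
\begin{equation}\label{eq:cast}
g_L\le[L:K]\,\big(g+h_L(\eta)\big).
\end{equation}

\section{Places of bad reduction}\label{sec:local}

In this section $v$ is a fixed bad place. All constants depend only on $d$ and on the parameters named in each statement. For a set $Y\subset\PP^1(K_v)$ of $m\ge2$ points, let $\Gbar(Y)=\Gbar_v(Y)$ be the average of $G$ over pairs of distinct points of $Y$.

\subsection{Energy estimates}

\begin{lem}\label{lem:vertex}
Every vertex $o$ satisfies $\lambda(o)\le9d^3G(o,o)$.
\end{lem}

\begin{proof}
Let $\zeta_1,\dots,\zeta_d$ be the preimages of $o$, let $\rho=d^{-1}\sum\delta_{\zeta_i}$, and let $t$ be the sum of the distances from $o$ to the $\zeta_i$. The values of $\rho$ are multiples of $1/d$, so $\|\rho-\delta_o\|^2\ge t/d^2$. By \eqref{eq:pullback} and the triangle inequality, $t\le4d^2G(o,o)$.

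Since $\psi\circ f=d\psi-\psi_0$, applying (G3) with $x=o$ gives $\psi_0(y)=-\sum_i\langle\zeta_i,y\rangle$. Hence $\psi(o)\ge-t/(d-1)$, and
\[
\lambda(o)=d(d-1)\big(G(o,o)-2\psi(o)\big)\le d^2G(o,o)+2dt\le9d^3G(o,o).\qedhere
\]
\end{proof}

The next lemma is a version of M.~Baker's estimate \cite{Ba06} in which the error is linear in $\lambda$.

\begin{lem}\label{lem:energy}
Fix a vertex $o$ and an integer $n\ge1$, and put $\lambda=\lambda(o)$. For $x\in\PP^1(\mathbb C_v)$, let $x^*$ be the point at distance $2n\lambda$ from $o$ on the path to $x$. Let $\nu=m^{-1}\sum_{y\in Y}\delta_{y^*}$. Then
\begin{enumerate}
\item $\|\nu-\mu\|^2\le(1-1/m)\Gbar(Y)+\big(2d^{-n}+(2n+1)/m\big)\lambda$;
\item $\avg_{y\in Y}G(x,y)\ge-\sqrt{(2n+1)\lambda}\,\|\nu-\mu\|-2d^{-n}\lambda$ for every $x\in\PP^1(\mathbb C_v)\setminus Y$.
\end{enumerate}
In particular, $\Gbar_v(Y)\ge-\epsilon_m\lambda_v$, where $\epsilon_m$ depends only on $m$ and $d$ and tends to $0$ as $m\to\infty$.
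\end{lem}

\begin{proof}
Let $x,y\in\PP^1(\mathbb C_v)$ have $\langle x,y\rangle>\lambda$. They have primitive lifts that agree modulo elements of valuation $\langle x,y\rangle$. Hence $\psi_0(x)=\psi_0(y)$ and $\langle f(x),f(y)\rangle\ge\langle x,y\rangle-2\lambda$. By iteration, $\langle x,y\rangle\ge2n\lambda$ implies $|\psi(x)-\psi(y)|\le d^{-n}\lambda$. By continuity, $|\psi(x)-\psi(x^*)|\le d^{-n}\lambda$. Therefore
\[
G(x^*,y^*)\le G(x,y)+2d^{-n}\lambda\quad(x\ne y),\qquad G(x^*,x^*)\le(2n+1)\lambda.
\]
Part (a) follows by averaging these bounds and using (G2). Part (b) follows from the Cauchy--Schwarz inequality for $(\delta_{x^*}-\mu,\nu-\mu)$. For the last claim, take $\lambda(o)=\lambda_v$ and $n=\lceil\log m\rceil$ in (a).
\end{proof}

\subsection{Clusters}
The measure $\mu$ has no atom at a vertex where $f$ has bad reduction \cite{FRL}. We need a uniform version of this fact.

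\begin{lem}\label{lem:step}
For all $\Lambda,\epsilon>0$ there are $R,m_0,\sigma>0$ with the following property. If $\lambda(o)\le\Lambda$, $m\ge m_0$, and $\Gbar(Y)\le\sigma$, then all but $\epsilon m$ points of $Y$ lie in $R$ residue classes at $o$.
\end{lem}

\begin{proof}
Put $\xi_n=f^n(o)$. There is an $A\in\PGL_2(K_v)$ such that $A\circ f^n$ has nonconstant reduction. Indeed, as long as the reduction is constant, we may move that constant to $0$ and divide by $\pi$, which lowers the valuation of the resultant. So $\xi_n$ is a vertex, and $A$ sends it to the Gauss point. The degree of the reduction is the local degree of $f^n$ at $o$, which we write as $\theta_nd^n$. It is the product of the local degrees of $f$ at $\xi_0,\dots,\xi_{n-1}$.

Let $\xi'$ be a neighbor of $\xi_n$, and let $U$ be the closed disc of points whose path from $\xi_n$ passes through $\xi'$. We may assume that $A(U)=\{v(z)\ge1\}$. Let $(P,Q)$ be a normalized lift of $A\circ f^n$, with reduction $(\overline P,\overline Q)$. The form $W=\gcd(\overline P,\overline Q)$ has degree $(1-\theta_n)d^n$. For each zero $a\in\PP^1(k)$ of $\overline P$, put $B_a=\{x:\langle x,a\rangle\ge d^{-n}\}$, and let $B$ be the union of these closed discs. We claim that
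\begin{equation}\label{eq:mass}
\mu(B)\ge1-\theta_n\big(1-\mu(U)\big).
\end{equation}

Let $y\in\PP^1(\mathbb C_v)$, and write $A(y)=[b_0:b_1]$ in primitive form. The preimages of $y$ under $f^n$ are the roots of $b_1P-b_0Q$. This form has a unit coefficient. Modulo $\pi$ it is a multiple of $W$, and it is $b_1\overline P$ if $y\in U$. Now consider a form of degree $d^n$ with a unit coefficient whose first $i$ Taylor coefficients at $a$ are divisible by $\pi$. Its Newton polygon shows that it has at least $i$ roots in $B_a$. So $y$ has at least $(1-\theta_n)d^n$ preimages in $B$, and all $d^n$ of them lie in $B$ if $y\in U$. As $B$ is closed, these bounds extend by continuity to all Berkovich points $y$. Integrating against $\mu$ gives \eqref{eq:mass}.

We next choose $n$, bounded in terms of $\Lambda$ and $\epsilon$, and $\xi'$ so that $\mu(B)\ge1-\epsilon/2$. Let $J$ be large, and divide the indices $0\le i<J^2$ into $J$ blocks of length $J$. If every block contains an $i$ such that $f$ has local degree less than $d$ at $\xi_i$, then $\theta_{J^2}\le(1-1/d)^J$, and we take $n=J^2$.

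Otherwise the local degree is $d$ throughout some block. There \eqref{eq:pullback} gives $G(\xi_{i+1},\xi_{i+1})=d\,G(\xi_i,\xi_i)$. Since $v$ is bad, Lemma~\ref{lem:vertex} gives $G(\xi_n,\xi_n)\ge d^{J-3}/9$ for some $n\le J^2$. By \eqref{eq:compare}, the distance $t$ from $o$ to $\xi_n$ is at least $d^{J-3}/9-\Lambda$. Take $\xi'$ on the path from $o$ to $\xi_n$. The complement of $U$ lies in $D_{\xi'}$, and (G2) gives
\[
(t-1)\mu(D_{\xi'})\le\psi(o)-\psi(\xi')\le\Lambda.
\]
In both cases \eqref{eq:mass} gives $\mu(B)\ge1-\epsilon/2$ once $J$ is large.

Finally, let $\nu$ be as in Lemma~\ref{lem:energy}, formed with a new truncation parameter. Let $\nu_a$ be the proportion of $Y$ in the residue class of $a$. For $\zeta$ on the segment of length $d^{-n}$ from $o$ toward $a$, we have $\nu(D_\zeta)=\nu_a$ because $Y$ is $K_v$-rational, while $\mu(D_\zeta)\ge\mu(B_a)$. Hence $\mu(B_a)-\nu_a\le d^{n/2}\|\nu-\mu\|$. There are at most $d^n$ points $a$, so
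\[
\sum_a\nu_a\ge1-\epsilon/2-d^{3n/2}\|\nu-\mu\|.
\]
By Lemma~\ref{lem:energy}(a), the last term is below $\epsilon/2$ if we take the truncation parameter large, then $m_0$ large and $\sigma$ small.
\end{proof}

An edge $e$ cuts $\PP^1(K_v)$ into two discs. Let $n_e$ be the smaller of the numbers of points of $Y$ in these discs, and put
\[
E(Y)=E_v(Y)=\sum_e\max\{n_e-1,0\}.
\]

\begin{lem}\label{lem:deep}
For all $\Lambda,A>0$ there are $m_0,\sigma>0$ such that $E(Y)\ge Am$ whenever $1\le\lambda_v\le\Lambda$, $m\ge m_0$, and $\Gbar(Y)\le\sigma$.
\end{lem}

\begin{proof}
Choose $o$ with $\lambda(o)=\lambda_v$. A disc of depth $j$ is a set $D_\xi$, where $\xi$ is a vertex at distance $j$ from $o$. We claim that for all $j$ and $\epsilon$ there is an $R$ such that all but $\epsilon m$ points of $Y$ lie in $R$ discs of depth $j$, provided that $m_0$ is large and $\sigma$ is small. This is clear for $j=0$. To pass from $j$ to $j+1$, take the $R$ discs $D_\xi$ given by the claim for $\epsilon/2$. Each of these vertices has $\lambda(\xi)\le\Lambda+(d^2+d)j$, so we may apply Lemma~\ref{lem:step} at each of them with $\epsilon/(2R)$.

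Use the claim with $\epsilon=1/4$, and assume that $\sigma\le1$ and $m_0\ge4R$. If a disc of depth $i$ contains more than half of $Y$, then $\Gbar(Y)\ge i/6-2\Lambda$ by \eqref{eq:compare}, so $i\le12\Lambda+6$. For every larger $i\le j$, the edges between depths $i-1$ and $i$ therefore contribute at least $3m/4-R\ge m/2$ to $E(Y)$. It suffices to take $j\ge12\Lambda+7+2A$.
\end{proof}

\subsection{An interpolation determinant}
Let $m=2r\ge4$. For $y_1,\dots,y_m,w_1,\dots,w_m\in K_v$, let $\Delta(y,w)$ be the $m\times m$ determinant with rows
\begin{equation}\label{eq:row}
(1,\ y_i,\ \dots,\ y_i^{\,r},\ w_i,\ w_iy_i,\ \dots,\ w_iy_i^{\,r-2}).
\end{equation}
The next lemma does not involve $f$, and it holds at every place.

\begin{lem}\label{lem:det}
Suppose that the $y_i$ are distinct and that $v(w_i-w_j)\ge v(y_i-y_j)$ for all $i,j$. Then $Y=\{y_1,\dots,y_m\}$ satisfies
\[
v(\Delta(y,w))\ge r^2\avg_{i\ne j}v(y_i-y_j)+\frac{E(Y)}{12}.
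\]
\end{lem}

\begin{proof}
The monomials in \eqref{eq:row} have total degrees $0,1,1,2,2,\dots,r-1,r-1,r$. The $n$ smallest of these add up to $\lfloor n^2/4\rfloor$. A translation of $(y,w)$ acts on the span of the monomials by a unipotent matrix, which is integral if the translation is integral. Multiplying all $y_i$ and $w_i$ by $\pi$ adds $r^2$ to both sides of the inequality. So we may assume that all $y_i$ and $w_i$ lie in $\calO_v$.

A cluster of level $t\ge0$ is an equivalence class $Z$ of indices under the relation $y_i\equiv y_j\pmod{\pi^t}$. Choose $j\in Z$, and form the rows \eqref{eq:row} at the integral points $\pi^{-t}(y_i-y_j,w_i-w_j)$, for $i\in Z$. Let $\omega(Z,t)\ge0$ be the least valuation of a maximal minor of this matrix. It does not depend on $j$.

Expand each minor along the clusters $Z'\subseteq Z$ of level $t+1$. After recentering at a point of $Z'$, a column of degree $a$ is $\pi^a$ times the corresponding column of level $t+1$. Hence
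\[
\omega(Z,t)\ge\sum_{Z'}\Big(\lfloor|Z'|^2/4\rfloor+\omega(Z',t+1)\Big).
\]
Iterating from level $0$ gives $v(\Delta)\ge\sum_Z\lfloor|Z|^2/4\rfloor$, where $Z$ runs over the clusters of all levels $t\ge1$. We also have $\sum_{i\ne j}v(y_i-y_j)=\sum_Z|Z|(|Z|-1)$. So it remains to bound $\sum_Z\Psi(|Z|)$, where
\[
\Psi(n)=\Big\lfloor\frac{n^2}4\Big\rfloor-\frac{r^2n(n-1)}{m(m-1)}.
\]
We have $\Psi(m)=0$. For $1\le n<m$,
\[
\Psi(n)\ge\frac{(n-1)(m-1-n)}{4(m-1)}\ge\frac{\min\{n,m-n\}-1}{12}.
\]
The clusters with $|Z|<m$ correspond bijectively to the edges with $n_e\ge1$, and the lemma follows.
\end{proof}

\section{A lower bound for the canonical height}\label{sec:lang}

\begin{thm}\label{thm:lang}
There is an $\epsilon(d,g)>0$ such that every $\alpha\in\PP^1(K)$ with $\hhat(\alpha)>0$ satisfies $\hhat(\alpha)\ge\epsilon(d,g)(H+1)$.
\end{thm}

Until the proof of the theorem, assume that $H\ge1$. Call a point $x$ \textbf{$\epsilon$-small} if $\hhat(x)\le\epsilon H$. If $\alpha$ is $\epsilon$-small, then $x_n$ is $d^n\epsilon$-small. So by decreasing $\epsilon$ we can make any prescribed number of the $x_n$ as small as we wish, and we do this without further comment.

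Two points $x,y\in\PP^1(K^{1/q})$ are \textbf{$\kappa$-apart} if they are distinct and
\[
c(x,y):=\sum_{v\text{ good}}G_v(x,y)\le\kappa H.
\]
Such points meet at no more than $q\kappa H$ good places.

\begin{lem}\label{lem:apart}
For each $\kappa>0$ there are $m,\epsilon>0$, depending only on $\kappa$ and $d$, such that every $\epsilon$-small point $x\in\PP^1(K^{1/q})$ is $\kappa$-apart from all but $m$ of the $\epsilon$-small points of $\PP^1(K)$.
\end{lem}

\begin{proof}
Otherwise there is a set $Y\subset\PP^1(K)\setminus\{x\}$ of $m$ such points with $c(x,y)>\kappa H$. By (G1), $\sum_v\Gbar_v(Y)\le2\epsilon H$, and the terms at good places are nonnegative. Apply Lemma~\ref{lem:energy} at each bad place, with $\lambda(o)=\lambda_v$. Part (a) gives $\sum_{v\text{ bad}}\|\nu_v-\mu_v\|^2\le\vartheta H$, where $\vartheta=2\epsilon+2d^{-n}+(2n+1)/m$. Part (b), (G1), and the Cauchy--Schwarz inequality then give
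\[
\avg_{y\in Y}c(x,y)\le\Big(2\epsilon+\sqrt{(2n+1)\vartheta}+2d^{-n}\Big)H.
\]
This is less than $\kappa H$ if we take $n$ large, then $m$ large and $\epsilon$ small.
\end{proof}

We first prove an inequality of Szpiro type.

\begin{prop}\label{prop:szpiro}
There are $c_0,\epsilon>0$, depending only on $d$, with the following property. Let $\alpha\in\PP^1(K)$ satisfy $0<\hhat(\alpha)\le\epsilon H$, and put $L=K^{1/q}$. If four $\epsilon$-small points of $\PP^1(L)$ have cross-ratio outside $L^p$, then $qH\le c_0(g+s)$.
\end{prop}

\begin{proof}
Put $\kappa=1/(24c_1)$ and $b=2g+s+6q\kappa H$. If four pairwise $\kappa$-apart points of $\PP^1(L)$ have cross-ratio $z\notin L^p$, then $h_L(z)\le b$ by Theorem~\ref{thm:abc}.

By Lemma~\ref{lem:apart}, we can choose three points of the orbit of $\alpha$ that are $\kappa$-apart from each other and from the four given points. Send them to $0,1,\infty$. In this coordinate, one of the four given points, say $x$, lies outside $\PP^1(L^p)$. So $h_L(x)\le b$.

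Let $y$ be a point of the orbit that is $\kappa$-apart from $0,1,\infty,x$. If $y\notin L^p$, then $h_L(y)\le b$. If $y\in L^p$, then $y/x=[y;0,x,\infty]\notin L^p$, so $h_L(y)\le2b$. By Lemma~\ref{lem:apart}, some $2d+2$ consecutive points of the orbit are of this kind. Lemma~\ref{lem:interp} gives $qH\le2c_1b=2c_1(2g+s)+qH/2$, so we may take $c_0=8c_1$.
\end{proof}

When $H$ is comparable with $s$, a small orbit descends to $K^p$.

\begin{prop}\label{prop:descent}
For each $A_0\ge1$ there are $n,\epsilon>0$, depending only on $A_0$ and $d$, with the following property. If $g+H\le A_0s$ and $0<\hhat(\alpha)\le\epsilon H$, then $K_n\subseteq K^p$.
\end{prop}

\begin{proof}
Take $m_0$ and $\sigma$ from Lemma~\ref{lem:deep}, with $\Lambda=2A_0$ and $A=49(A_0+1)$. At least $s/2$ bad places have $\lambda_v\le\Lambda$. Fix a large even $m=2r\ge m_0$. By (G1) and Lemma~\ref{lem:energy}, every set $Y$ of $m$ sufficiently small points of $\PP^1(K)$ satisfies $\sum_v\max\{\Gbar_v(Y),0\}\le\sigma s/4$. So at least $s/4$ places have both $1\le\lambda_v\le\Lambda$ and $\Gbar_v(Y)\le\sigma$, and
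\begin{equation}\label{eq:gain}
\sum_vE_v(Y)\ge Ams/4.
\end{equation}

Put $\kappa=1/(A_0(m+3)^2)$, and let $X$ be a long initial segment of the orbit, whose length will be fixed in terms of $A_0$ and $d$. Send three pairwise $\kappa$-apart points of $X$ to $0,1,\infty$. Choose $t\in K\setminus K^p$ and put $\partial=d/dt$. The kernel of $\partial$ is $K^p$.

\emph{Step 1: if $y_1,\dots,y_m\in X$ are $\kappa$-apart from each other and from $0,1,\infty$, then $\Delta:=\Delta(y,\partial y)=0$.} Let $S$ consist of the bad places and the good places where two of these $m+3$ points meet. Then $\#S\le2s$. Note that $\Delta(y,w)$ is homogeneous of degree $r-1$ in $w$.

For $v\notin S$, the $y_i$ are integral with distinct reductions, so $E_v(Y)=0$. The $dy_i/d\pi$ are also integral, so $v(\Delta)+(r-1)v(dt)\ge0$. For $v\in S$, the elements $w_i=\pi\,dy_i/d\pi$ satisfy the hypothesis of Lemma~\ref{lem:det}, and therefore
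\[
v(\Delta)+(r-1)(v(dt)+1)\ge r^2\avg_{i\ne j}v(y_i-y_j)+E_v(Y)/12.
\]
If $\Delta\ne0$, we may sum over all places and use the product formula and \eqref{eq:gain} to get
\[
Ams/48\le(r-1)(2g-2+\#S)\le(A_0+1)ms.
\]
This contradicts the choice of $A$.

\emph{Step 2: a differential equation.} Choose points of $X$ one at a time, each $\kappa$-apart from $0,1,\infty$ and from the earlier choices, so that their rows \eqref{eq:row}, with $w=\partial y$, are linearly independent. Continue for as long as possible. By Step 1 we stop before reaching $m$ points. So there are $P,Q\in K[z]$ of degree at most $r$, not both zero, such that $P(y)+Q(y)\partial y=0$ at the chosen points. By maximality, this equation also holds at every $y\in X$ that is $\kappa$-apart from the chosen points and from $0,1,\infty$. By Lemma~\ref{lem:apart}, it holds at all but boundedly many points of $X$.

If $X$ is long enough, then $Q\ne0$. With $V=-P/Q$, we have $\partial y=V(y)$ at all but boundedly many points of $X$. Let $f^\partial$ be the result of applying to $f$ the derivation of $K(z)$ that extends $\partial$ and kills $z$. Differentiating $x_{i+1}=f(x_i)$ shows that
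\begin{equation}\label{eq:invariant}
V\circ f=f'\cdot V+f^\partial
\end{equation}
at all but boundedly many points of $X$. Both sides have bounded degree, so \eqref{eq:invariant} is an identity if $X$ is long enough.

\emph{Step 3: descent.} Regard $V$ as a rational vector field on $\PP^1$, and \eqref{eq:invariant} as an identity between rational sections of the pullback of the tangent bundle under $f$. Both $f^\partial$ and the differential of $f$ are regular. So the polar divisor $D$ of $V$ satisfies $f^*D\le D$, which forces $D=0$. Thus $V=a_2z^2+a_1z+a_0$ is a polynomial of degree at most $2$.

Two distinct solutions $y,y'$ of $\partial y=V(y)$ satisfy $\partial(y-y')/(y-y')=a_2(y+y')+a_1$. Hence the cross-ratio of any four solutions is killed by $\partial$. If $X$ is long enough, it contains $2d+5$ consecutive solutions $x_j,\dots,x_{j+2d+4}$, and so $K_j\subseteq K^p$.
\end{proof}

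\begin{proof}[Proof of Theorem~\ref{thm:lang}]
If $H=0$, then $(d+1)\hhat(\alpha)=\sum_vG_v(x_0,x_1)$ is a positive integer, and we are done. So suppose that $H\ge1$ and that $\alpha$ is $\epsilon$-small, with $\epsilon$ sufficiently small in terms of $d$ and $g$.

Let $H_j$ and $s_j$ be the invariants of $f$ regarded as a map over $K_j$. Every coordinate over $K_j$ is a coordinate over $K$, so $H\le[K:K_j]H_j$. Hence $H_j\ge1$, and $x_i$ is $d^i\epsilon$-small relative to $K_j$. Only boundedly many $i$ and $j$ will occur.

Some cross-ratio of $x_j,\dots,x_{j+2d+4}$ lies outside $K_j^p$. So Proposition~\ref{prop:szpiro}, with $q=1$, gives $H_j\le c_0(g+s_j)$. Thus $g+H_j\le A_0s_j$, where $A_0=(c_0+1)(g+1)$. Proposition~\ref{prop:descent} now gives an $n=n(d,g)$ such that $K_{j+n}\subseteq K_j^p$.

Fix $i$ with $2^i>c_0(g+1)$, and put $j=in$. Then $q:=[K_0:K_j]\ge2^i$. Apply Proposition~\ref{prop:szpiro} over $K_j$, with $L=K_0$ and with four of the points $x_0,\dots,x_{2d+4}$ whose cross-ratio lies outside $K_0^p$. We get
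\[
qH_j\le c_0(g+s_j)\le c_0(g+1)H_j,
\]
a contradiction.
\end{proof}

\section{Backward orbits}\label{sec:backward}

From now on $f$ is not exceptional and $\tau:=\hhat(\alpha)>0$. Replacing $K$ by $K_0$ preserves the genus, and a portrait realized over $K_0$ is realized over $K$. So we may assume that $K=K_0$. By Theorem~\ref{thm:lang},
\[
H+g+1=O(\tau).
\]

Let $\beta\in\PP^1(\Kbar)$ be a non-periodic point with $[K(\beta):K]\le C$ and $\hhat(\beta)\le\tau$. In this section, implied constants depend only on $d$, $g$, and $C$. Put $\Gamma=f^{-6}(\beta)$, and let $L$ be the field generated over $K$ by $\Gamma$ and the fixed points of $f$. Then $[L:K]=O(1)$. In the coordinate that sends $x_0,x_1,x_2$ to $0,1,\infty$, these generators have height $O(\tau)$ by Lemma~\ref{lem:heights}(b). Repeated use of \eqref{eq:cast} gives $g_L=O(\tau)$.

The sets $f^{-j}(\beta)$ are disjoint, and $f$ is totally ramified at no more than two points. It follows that $\#f^{-j}(\beta)\ge2^{j-2}$.

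Let $n$ be large. By Lemma~\ref{lem:heights}(b), we have $x_n\notin\Gamma$, and
\begin{equation}\label{eq:big}
h([x_n;\eta_1,\eta_2,\eta_3])\ge d^n\tau/2\qquad\text{for all distinct }\eta_1,\eta_2,\eta_3\in\Gamma.
\end{equation}
In particular these cross-ratios are not constant. Let $q$ be the largest power of $p$ such that all cross-ratios of $\Gamma\cup\{x_n\}$ lie in $L^q$.

\begin{lem}\label{lem:count}
The points $x_{n+6}$ and $\beta$ meet at no fewer than $d^n\tau/(2q)-O(\tau)$ good places.
\end{lem}

\begin{proof}
A cross-ratio of four points of $\Gamma$ is a quotient of two cross-ratios that involve $x_n$. So some $z=[x_n;\eta_1,\eta_2,\eta_3]$ lies outside $L^{pq}$. Apply Theorem~\ref{thm:abc} to $z^{1/q}\in L\setminus L^p$, and use \eqref{eq:big}. It follows that $z$ or $1-z$ fails to be a unit above at least $d^n\tau/(2q)-O(\tau)$ places of $K$. Discard the bad places and the places where two of the $\eta_i$ meet; there are $O(\tau)$ of these. At each remaining place $x_n$ meets some $\eta_i$, so $x_{n+6}$ meets $\beta$.
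\end{proof}

To use this lemma we must bound $q$. Write $f_1\sim f_2$ if $f_1=A\circ f_2$ for some $A\in\PGL_2(\Kbar)$.

\begin{lem}\label{lem:group}
If $f$ is not conjugate to an additive polynomial, then the following group is finite:
\[
\calG=\{B\in\PGL_2(\Kbar):f\circ B\sim f\text{ and }f^2\circ B\sim f^2\}.
\]
\end{lem}

\begin{proof}
Let $\calG_1\supseteq\calG$ be the algebraic group defined by the first condition alone. For $B\in\calG_1$, write $f\circ B=\rho(B)\circ f$. Then $\rho$ is a homomorphism of algebraic groups with finite kernel, and $\rho(\calG)\subseteq\calG_1$.

Suppose that $\calG$ is infinite. Let $\Sigma$ be the set of points where the local degree of $f$ exceeds its inseparable degree. This set is finite and nonempty, so the identity component $\calG_1^\circ$ fixes it pointwise. Hence $\calG_1^\circ$ is a group of affine maps in a suitable coordinate. If it contains a torus, which we may take to be $\{z\mapsto az\}$, then equivariance gives $f\sim z^d$. In that case $\Sigma=\{0,\infty\}$ and $\calG_1^\circ$ equals the torus. Otherwise $\calG_1^\circ$ is the group of translations.

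In both cases $\calG_1^\circ$ has dimension one, so $\calG^\circ=\calG_1^\circ=\rho(\calG^\circ)$. For the torus, equivariance gives $f(z)=cz^{\pm d}$, which is exceptional. For the translations it gives $f(z)=\rho(z)+f(0)$ with $\rho$ an additive polynomial. Moving a finite fixed point to $0$ makes $f$ additive, contrary to hypothesis.
\end{proof}

\begin{lem}\label{lem:recover}
There are a power $q'$ of $p$ with $q=O(q')$ and a coordinate over $L$ with the following properties.
\begin{enumerate}
\item If $f$ is not conjugate to an additive polynomial, then $f$, $\beta$, and $x_n$ are defined over $L^{q'}$.
\item If $f$ is conjugate to an additive polynomial, then $f$ is an additive polynomial over $L^{q'}$, the points $0,1,\infty$ are preperiodic, and $x_{n+6}-\beta\in L^{q'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Send three points of $\Gamma$ to $0,1,\infty$, so that $\Gamma\cup\{x_n\}\subset\PP^1(L^q)$. For $j=1,2,3$, the set $\Gamma$ contains two distinct fibers of $f^j$. The difference of these fibers, taken with multiplicities, is the divisor of a function $u_j\in L^q(z)$. We have $u_j=A_j\circ f^j$ for some $A_j\in\PGL_2(L)$.

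Put $B=A_1^{-1}$, so that $f=B\circ u_1$. For $j=1,2$, the map $\widetilde u_j=A_{j+1}\circ f^j\circ B$ satisfies $\widetilde u_j\circ u_1=u_{j+1}$. It therefore sends infinitely many $L^q$-rational points to $L^q$-rational points, and so it is defined over $L^q$. Consider
\[
\{B'\in\PGL_2(\Kbar):u_j\circ B'\sim\widetilde u_j\text{ for }j=1,2\}.
\]
This set is cut out by equations of degree at most $d^2$ over $L^q$. It equals the coset $\calG B$, which is finite by Lemma~\ref{lem:group}. By B\'ezout's theorem, $B$ has bounded degree over $L^q$. Since $B$ is defined over $L$, it is defined over $L^{q'}$ for some $q'\le q$ with $q=O(q')$. The same then holds for $f=B\circ u_1$, and for $\beta$, which is the image of $\Gamma$ under $f^6$.

(b) As $L$ contains the fixed points, there is a coordinate over $L$ in which $f$ is additive. Then $\Gamma=\eta+\ker f^6$ for any $\eta\in\Gamma$. Since $\ker f\ne0$, we may rescale so that $1\in\ker f$.

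Translation by $1$ permutes $\Gamma$. So it is defined over $L^q$ in any coordinate in which $\Gamma\cup\{x_n\}$ is $L^q$-rational. Its unique fixed point $\infty$ then has degree at most $2$ over $L^q$. Hence all cross-ratios of $\Gamma\cup\{x_n,\infty\}$ lie in $L^{q'}$, for some $q'\ge q/2$.

Now $[y;\eta,\eta+1,\infty]=y-\eta$, so $L^{q'}$ contains $\ker f^6$ and $x_n-\eta$. The polynomial $f$ is determined by its roots and by the relation $f(\xi)=1$ for some $\xi\in\ker f^2$. So it is defined over $L^{q'}$, and $x_{n+6}-\beta=f^6(x_n-\eta)\in L^{q'}$.
\end{proof}

\section{Realizing portraits}\label{sec:realize}

\subsection{Large periods}

\begin{prop}\label{prop:large}
There is an $N_1=N_1(d,g)$ such that $\alpha$ realizes every portrait $(M,N)$ that satisfies $N\ge N_1$ and condition \emph{(B)}.
\end{prop}

\begin{proof}
For $M\ge1$, the point $\alpha$ realizes $(M,N)$ if and only if $x_{M-1}$ realizes $(1,N)$. So we may assume that $M\le1$. We then make the normalization $K=K_0$ of \S\ref{sec:backward}. If $M=0$, put $\beta=\alpha$. If $M=1$, use (B) to choose $\beta\ne\alpha$ with $f(\beta)=f(\alpha)$. In both cases $f^j(\beta)=x_j$ for all $j\ge1$.

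Apply \S\ref{sec:backward} with $C=d$ and $n=N-6$. By Lemma~\ref{lem:count}, there are at least
\begin{equation}\label{eq:main}
\frac{d^{N}\tau}{2d^6q}-O(\tau)
\end{equation}
good places above which $\beta$ reduces to a point of period dividing $N$. Call a good place \textbf{early} if $x_{N'}$ meets $\beta$ there, for some proper divisor $N'$ of $N$. When $M=1$, we also discard the $O(\tau)$ places where $\alpha$ meets $\beta$.

At a place counted in \eqref{eq:main} that is neither early nor discarded, $\beta$ has period exactly $N$. If $M=1$, then $\alpha$ reduces to a different preimage of the periodic point $f(\beta)$, so it has portrait $(1,N)$. It therefore suffices to show that \eqref{eq:main} exceeds the number of early places by an arbitrarily large multiple of $\tau$ as $N$ grows.

\emph{Case 1: $f$ is not conjugate to an additive polynomial.} By Lemma~\ref{lem:recover}(a), both $f$ and $x_1=f(\beta)$ are defined over $L^{q'}$. Lemma~\ref{lem:fields} gives $q'=O(1)$, and hence $q=O(1)$. By Lemma~\ref{lem:heights}(a), there are only $O(d^{N/2}\tau)$ early places. This settles the case.

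\emph{Case 2: $f$ is conjugate to an additive polynomial.} Use the coordinate of Lemma~\ref{lem:recover}(b). As $f$ is not supersingular, $\ker b(f)$ is a nonzero vector space over $\FF_p[T]/(b)$ for each irreducible $b$. Separable degrees are multiplicative, so $\#\ker b(f)\ge p^{\deg b}$ for every nonzero $b\in\FF_p[T]$. Each root of an equation $b(f)(z)=w$ therefore has multiplicity at most $(d/p)^{\deg b}$. Since $L/L^{q'}$ is purely inseparable, we conclude:
\begin{equation}\label{eq:root}
\text{if }z\in L\text{ and }b(f)(z)\in L^{q'},\text{ then }z\in L^{q''}\text{ for some }q''\text{ with }q'(p/d)^{\deg b}\le q''\le q'.
\end{equation}

Put $w_j=x_j-\beta=f^j(\beta)-\beta$ for $j\ge1$. These elements are nonzero, and $w_N\in L^{q'}$. First apply \eqref{eq:root} with $z=\beta$ and $b=T^N-1$. Then $f$ and $x_1$ are defined over $L^{q''}$, so $q''=O(1)$ by Lemma~\ref{lem:fields}. Hence
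\begin{equation}\label{eq:qbound}
p^N=O(d^N/q).
\end{equation}

Next let $N'$ be a proper divisor of $N$, and apply \eqref{eq:root} with $z=w_{N'}$ and $b=(T^N-1)/(T^{N'}-1)$. Since $0,1,\infty$ are preperiodic, Lemma~\ref{lem:heights}(b) gives $h(w_{N'})=O(d^{N'}\tau)$. The number of distinct zeros of $w_{N'}$ is thus at most
\[
\frac{h_L(w_{N'})}{q''}=O\!\left(\frac{d^{N'}\tau}{q}\Big(\frac dp\Big)^{N-N'}\right)=O\!\left(\frac{d^N\tau}{q\,p^{N/2}}\right).
\]
There are $O(\tau)$ places where two of $0,1,\infty,\beta$ meet. Every other early place lies below a zero of some $w_{N'}$. So the number of early places is $O(\tau+Np^{-N/2}d^N\tau/q)$. Together with \eqref{eq:main} and \eqref{eq:qbound}, this settles the case, uniformly in $p$.
\end{proof}

\subsection{Bounded periods}

\begin{prop}\label{prop:bounded}
For each $N\ge1$ there is an $M_1=M_1(d,g,N)$ such that $\alpha$ realizes every portrait $(M,N)$ that satisfies $M\ge M_1$ and condition \emph{(A)}.
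\end{prop}

\begin{proof}
By (A), there is a point $\beta$ of portrait $(1,N)$. It has $\hhat(\beta)=0$ and $[K(\beta):K]\le d^{N+1}+d$. Apply \S\ref{sec:backward} with $n=M-7$, allowing implied constants to depend on $N$.

We claim that $q=O((d-1)^M)$. In case (a) of Lemma~\ref{lem:recover}, this follows at once from Lemma~\ref{lem:fields}. In case (b), $\beta$ is a root of the nonzero polynomial $f^{N+1}(z)-f(z)\in L^{q'}[z]$. So $\beta\in L^{q''}$ for some $q''\le q'$ with $q'=O(q'')$. Then $x_{M-1}\in L^{q''}$ as well, and Lemma~\ref{lem:fields} again gives the claim.

By Lemma~\ref{lem:count}, the points $x_{M-1}$ and $\beta$ meet at no fewer than
\[
c\Big(\frac d{d-1}\Big)^M\tau-O(\tau)
\]
good places, where $c=c(d,g,N)>0$. Two distinct points of the orbit of $\beta$ meet at only $O(\tau)$ places. So for large $M$ there is a good place at which $x_{M-1}$ has portrait $(1,N)$, and there $\alpha$ has portrait $(M,N)$.
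\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every realized portrait is admissible. For the converse, take
\[
\calZ(d,g)=\{(M,N):N<N_1(d,g)\text{ and }M<M_1(d,g,N)\},
\]
and apply Propositions~\ref{prop:large} and~\ref{prop:bounded}.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:baker}]
Regard $f\in k(z)$ as a map over $K=k(t)$, and take $\alpha=t$, so that $\hhat(\alpha)=1$. Every reduction of this map is $f$ itself. Proposition~\ref{prop:large} with $M=0$ shows that $f$ has a point of period $N$ in $\PP^1(k)$ for every $N\ge N_1(d,0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:IS}]
By Northcott's theorem, $\hhat(\alpha)>0$. Extend the constant field to its algebraic closure $k$. Each place accounts for at most one portrait, so we may ignore any finite set of places. In particular we may ignore those above $S$ and those where the given coordinate is not good. If $f$ is not exceptional, the result now follows from Theorem~\ref{thm:main}.

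If $f$ is exceptional, then $f\in k(z)$ in some coordinate over a finite extension $L$. In this coordinate $\alpha$ is a nonconstant element of $L$, because $\hhat(\alpha)>0$. So every point of $\PP^1(k)$ is the reduction of $\alpha$ at some place of $L$. The change of coordinate is invertible modulo all but finitely many places, and every preperiodic point of $f$ lies in $\PP^1(k)$. Hence all but finitely many portraits that satisfy (A) are realized.
\end{proof}

\end{document}
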